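\documentclass[pre,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ko}{\mathcal K_{\rm o}}
\newcommand{\Kd}{\mathcal K_{\rm d}}

\begin{document}

\title{A sharp time-work uncertainty relation in open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The work defined by two energy measurements has been argued to obey $\sigma_W\Delta t\ge\hbar$. This relation fails in both closed and weakly coupled open systems, and in this note I prove a replacement. Let a finite-dimensional Markovian open system start in a stationary state and be driven arbitrarily for a time $\Delta t$. Then the standard deviation $\sigma_c$ of the continuous part of the work distribution satisfies $\sigma_c(\Delta t+t_c)\ge\pi\hbar$ and $\sigma_c\Delta t\ge2\hbar\arctan(\hbar\lambda/\sigma_c)$. The correlation time $t_c$ and the damping rate $\lambda$ do not depend on the protocol between its end points. The bounds hold at any temperature and to all orders in the drive. The constants in the first are optimal, and a three-level emitter attains the second exactly.
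\end{abstract}
\maketitle

Quantum fluctuation relations have made the two-energy-measurement (TEM) scheme the standard way to assign a random work $W$ to a driven process~\cite{Kurchan,Talkner2007,Campisi2011}. Liu~\cite{Liu} asked whether the duration $\Delta t$ of the process constrains the standard deviation of $W$, and argued that
\begin{equation}\label{liu}
\sigma_W\Delta t\ge\hbar
\end{equation}
in closed systems and in weakly coupled open systems. Later results concern special kinds of driving or other quantities. Funo et al.~\cite{Funo} obtained a time-work relation for counterdiabatic driving, and its extension to arbitrary processes was noted as open in Ref.~\cite{delCampo}. Xia, Nazir and Miller~\cite{Xia} found a saturable bound for boundary conformal field theories within linear response. Kwon~\cite{Kwon} bounded the relative work fluctuations of a repeatedly measured system by the activity or entropy production of the driven process. Here I derive a sharp bound that holds for every protocol applied to a Markovian open system. I set $\hbar=1$ except where it is displayed.

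Consider first a closed system. Its Hamiltonian is $\mathsf H_{\rm i}$ for $t<0$ and $\mathsf H_{\rm f}$ for $t>\Delta t$, and $U$ is the propagator in between. If the initial state $\varrho$ commutes with $\mathsf H_{\rm i}$, the characteristic function of the work is~\cite{Talkner2007}
\begin{equation}\label{G0}
G(u)=\langle e^{iuW}\rangle={\rm Tr}\big[\varrho\,(e^{-iu\mathsf H_{\rm f}}U)^\dagger\,(Ue^{-iu\mathsf H_{\rm i}})\big].
\end{equation}
No positive lower bound on $\sigma_W$ exists here. The pulse $(\pi/2\Delta t)(e^{-i\omega t}|e\rangle\langle g|+{\rm h.c.})$ takes a two-level system with splitting $\omega$ from $|g\rangle$ to $|e\rangle$ with certainty. Thus $W=\omega$ and $\sigma_W=0$ for every $\Delta t$, and the time-energy relation assumed in Ref.~\cite{Liu} does not apply to TEM outcomes. A valid relation needs the continuum that an environment supplies.

For an open system I apply Eq.~(\ref{G0}) to the system together with its environment~\cite{Liu,Talkner2009}, and describe the weak coupling by the standard Markov, or input-output, model~\cite{Gardiner,Hudson}. The system has a finite-dimensional Hilbert space $\mathfrak h$, a Hamiltonian $H(t)$ and finitely many Lindblad operators $L_a(t)$. A thermal bath contributes both emission and absorption operators. The coefficients equal $H_{\rm i},L^{\rm i}_a$ for $t<0$ and $H_{\rm f},L^{\rm f}_a$ for $t>\Delta t$. In between they are arbitrary, with $H$ integrable and $L_a$ square integrable. The process is called cyclic if the initial and final coefficients agree. The system starts in any stationary state $\rho$ of the initial master equation.

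The joint evolution over $[s,t]$ is an isometry $V(t,s):\mathfrak h\to\mathfrak h\otimes\mathcal F_{[s,t]}$, where $\mathcal F_{[s,t]}$ is the Fock space of the noise in that interval. Its component with jumps $a_1,\dots,a_n$ at times $t_1<\dots<t_n$ is
\begin{equation}
K(t,t_n)L_{a_n}(t_n)\cdots K(t_2,t_1)L_{a_1}(t_1)K(t_1,s),
\end{equation}
where $K$ is the propagator generated by $-iH-\frac12\sum_aL_a^\dagger L_a$. These isometries compose as $V(t,r)V(r,s)=V(t,s)$. I write $V_{\rm i}$ and $V_{\rm f}$ for those with the constant initial and final coefficients, and $V^{(u)}$ for that of the protocol delayed by $u$.

For $u\ge0$, Eq.~(\ref{G0}) is the overlap of the original and the delayed evolution over $[0,\Delta t+u]$~\cite{Campisi2013}. The free motion of the environment is common to both and cancels, and noise that has not yet arrived is uncorrelated with the system. The work statistics of the model are therefore given by
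\begin{equation}\label{G}
G(u)=\tr\big[\rho\,V(\Delta t+u,0)^\dagger V^{(u)}(\Delta t+u,0)\big],\qquad u\ge0 .
\end{equation}
Unlike a count of quantum jumps, this expression retains the line shapes of the exchanged quanta.

The bounds involve one matrix. Let $\mathcal K$ be the space of system operators with the inner product $\langle X,Y\rangle=\tr(\rho X^\dagger Y)$, taken modulo operators of norm zero. A star denotes the adjoint on $\mathcal K$. The two-sided evolution~\cite{Gammelmark} $e^{sA}X=V_{\rm f}(s,0)^\dagger XV_{\rm i}(s,0)$ has the generator
\begin{equation}\label{A}
AX=iH_{\rm f}X-iXH_{\rm i}+\sum_a\Big(L_a^{{\rm f}\dagger}XL_a^{\rm i}-\tfrac12L_a^{{\rm f}\dagger}L_a^{\rm f}X-\tfrac12XL_a^{{\rm i}\dagger}L_a^{\rm i}\Big).
\end{equation}
For a cyclic process, $A$ is the Lindblad generator in the Heisenberg picture. Since $V_{\rm f}$ is an isometry and $\rho$ is stationary, $\|e^{sA}X\|\le\|X\|$. Hence $A$ is well defined on $\mathcal K$, and $D=(-A-A^*)^{1/2}\ge0$ exists.

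If $AX=i\omega X$ with $\omega$ real, then $DX=0$ and so $A^*X=-i\omega X$. The span $\Ko$ of these oscillating modes therefore reduces $A$. On its orthogonal complement $\Kd$, the space of damped modes, all eigenvalues have negative real part. On $\Kd$ define
\begin{equation}\label{defs}
F(\omega)=i\omega-A,\qquad R(\omega)=F(\omega)^{-1},\qquad
t_c=\sup_{\omega\in\mathbb R}\|R+R^*\|,\qquad \lambda=\tfrac12\min{\rm spec}\,D^2 .
\end{equation}
From $F+F^*=D^2$ one gets
\begin{equation}\label{RR}
R+R^*=R^*D^2R=RD^2R^* .
\end{equation}
For a cyclic process, $\langle X,(R+R^*)X\rangle$ is the stationary noise spectrum of $X$, so $t_c$ is the highest peak of any normalized noise spectrum. If $A$ is normal, as for thermal master equations with detailed balance, then $\lambda$ is the Liouvillian gap and $t_c=2/\lambda$.

For real $m$ and $0<k<\pi/\Delta t$, consider the Hermitian matrix
\begin{equation}\label{M}
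M(k,m)=F(m)^*F(m)-k^2+k\cot(k\Delta t)\,D^2
\end{equation}
on $\Kd$. It decreases with $k$ and is positive definite for small $k$. It has a negative eigenvalue for $k$ near $\pi/\Delta t$, because $D\neq0$ on $\Kd$. Let $\kappa(m)$ be the value of $k$ at which its lowest eigenvalue vanishes. If $\Kd=0$, put $\kappa=\pi/\Delta t$, $t_c=0$ and $\lambda=\infty$.

I can now state the result. \emph{For every protocol, the work distribution consists of finitely many atoms, located at eigenvalues of $-iA$ on $\Ko$, and a part $p\,q(W)\,dW$, where $q$ is a probability density and $0\le p\le1$. If $p>0$, then for every real $m$}
\begin{equation}\label{main}
\int(W-m)^2q(W)\,dW\ge\kappa(m)^2 .
\end{equation}
\emph{Moreover, the standard deviation $\sigma_c$ of $q$ and the density itself obey}
\begin{align}
\sigma_c\,(\Delta t+t_c)&\ge\pi\hbar,\label{tc}\\
\sigma_c\,\Delta t&\ge2\hbar\arctan(\hbar\lambda/\sigma_c),\label{gap}\\
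q(W)&\le(\Delta t+t_c)/2\pi\hbar .\label{density}
\end{align}
The law of total variance then gives $\sigma_W^2\ge p\,\sigma_c^2$ for the full distribution.

Three cases show what these statements mean.
\begin{itemize}
\item In a cyclic process on a system that relaxes to $\rho$, the space $\Ko$ is spanned by the identity. Then $p$ is the probability that $W\ne0$, and $\sigma_c$ is conditioned on this event. The atom has to be separated off, since doing nothing is an allowed protocol.
\item Suppose that $\rho$ has full rank, that $L_a^{\rm f}=L_a^{\rm i}$, that only scalars commute with all these operators, and that $H_{\rm f}-H_{\rm i}$ is not a scalar. Equation~(\ref{A}) and stationarity give $\|DX\|^2=\sum_a\|L^{\rm f}_aX-XL^{\rm i}_a\|^2$, so an oscillating mode must be a scalar. But $A1=i(H_{\rm f}-H_{\rm i})$, and hence $\Ko=0$. Then $p=1$, and the bounds apply to $\sigma_W$ itself.
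\item If the system is coupled to the environment only during the process, then $\Kd=0$ and $\sigma_c\Delta t\ge\pi\hbar$.
\end{itemize}

The idea of the proof is to represent the process by a wave function of time whose conjugate momentum is the work. Kiukas et al.~\cite{Kiukas} used such a representation for the energy and arrival time of an absorbed particle under a time-independent Hamiltonian. To handle driving and mixed states, I first build a Hilbert space of processes, in the manner of Markov dilations~\cite{Bhat}.

For $s\le t$, let $\mathcal H_{s,t}$ be the space of linear maps $Y:\mathfrak h\to\mathfrak h\otimes\mathcal F_{[s,t]}$ with the inner product $\tr(\rho Y^\dagger Y')$, modulo null vectors. For $s'\le s\le t\le t'$, identify $Y$ with
\begin{equation}\label{embed}
V_{\rm f}(t',t)\,Y\,V_{\rm i}(s,s')\in\mathcal H_{s',t'} .
\end{equation}
This preserves inner products, because $V_{\rm f}$ is an isometry and $\rho$ is stationary under $V_{\rm i}$. Let $\mathcal H$ be the completion of the union of these spaces. It is separable.

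Delaying all times by $u$ respects Eq.~(\ref{embed}) and defines a unitary group $T_u$ on $\mathcal H$. This group is strongly continuous. Indeed, shifts are strongly continuous on Fock space, and over an interval of length $u$ the maps $V_{\rm i}$ and $V_{\rm f}$ differ from the identity tensored with the vacuum by $O(\sqrt u)$. Write $T_u=e^{iu\hat W}$ and $\psi=V(\Delta t,0)\in\mathcal H_{0,\Delta t}$. Embedding $\psi$ and $T_u\psi$ in $\mathcal H_{0,\Delta t+u}$ turns Eq.~(\ref{G}) into $G(u)=\langle\psi,T_u\psi\rangle$. The work distribution is thus the spectral measure of $\hat W$ in the unit vector $\psi$.

Let $\Pi_t$ project onto the closure of $\bigcup_{s\le t}\mathcal H_{s,t}$. These projections increase to the identity and satisfy $T_u\Pi_tT_{-u}=\Pi_{t+u}$. Taking inner products with the help of Eq.~(\ref{embed}) shows that $\Pi_tY=V_{\rm f}(t',t)^\dagger Y$ for $Y\in\mathcal H_{s,t'}$ and $s\le t\le t'$. Let $j_t$ be the isometry that identifies $\mathcal K$ with $\mathcal H_{t,t}$. Then
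\begin{equation}\label{markov}
\Pi_{\Delta t}\psi=\psi,\qquad \Pi_0\psi=j_0B,\qquad \Pi_{-s}\,j_0X=j_{-s}\,e^{sA}X\quad(s\ge0),
\end{equation}
where $B=V_{\rm f}(\Delta t,0)^\dagger V(\Delta t,0)$ is a system operator. Split it as $B=B_{\rm o}+B_{\rm d}$ along $\Ko\oplus\Kd$.

If $AX=i\omega X$, the last identity in Eq.~(\ref{markov}) shows that $\Pi_{-s}j_0X$ has the same norm as $j_0X$, and so equals it. Hence $j_0X$ lies in the range of $\Pi_{-\infty}$ and is an eigenvector of $\hat W$ with eigenvalue $\omega$. If instead $X\in\Kd$, then $\Pi_{-s}j_0X\to0$. It follows that $\Pi_{-\infty}\psi=j_0B_{\rm o}$, and this component produces the atoms.

For the remainder $\psi_c=\psi-j_0B_{\rm o}$ I use the translation representation theorem~\cite{Lax}. It concerns a strongly continuous unitary group $T_u$ on a separable Hilbert space and a closed subspace $\mathcal D$. Suppose that the subspaces $T_u\mathcal D$ increase with $u$, have zero intersection and have dense union. Then the space can be identified with $L^2(\mathbb R;\mathcal N)$, for some Hilbert space $\mathcal N$, so that $(T_u\phi)(t)=\phi(t-u)$ and $\mathcal D$ consists of the functions supported in $t\le0$.

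Apply this theorem to $(1-\Pi_{-\infty})\mathcal H$ with $\mathcal D=(\Pi_0-\Pi_{-\infty})\mathcal H$. Then $\hat W=i\partial_t$, and $\Pi_t$ cuts a function off at time $t$. The vector $\psi_c$ becomes a function $\phi$ with $\|\phi\|^2=p$, and its spectral measure has the density
\begin{equation}\label{q}
p\,q(W)=\frac1{2\pi}\Big\|\int e^{iWt}\phi(t)\,dt\Big\|^2 .
\end{equation}

The function $\phi$ is known outside $[0,\Delta t]$. For $X\in\Kd$, let $\Phi_X$ represent $j_0X$. By Eq.~(\ref{markov}), $\Phi_{e^{sA}X}(t)=\Phi_X(t-s)$ for $t<0$, and
\begin{equation}\label{tail}
\int_{-\infty}^{-s}\|\Phi_X\|^2dt=\|e^{sA}X\|^2 .
\end{equation}
The right side decays exponentially, so $I(X)=\int_{-\infty}^0\Phi_Xdt$ converges. It is linear in $X$ and satisfies $I(e^{sA}X)=\int_{-\infty}^{-s}\Phi_Xdt$. Differentiating in $s$ gives $\Phi_X(t)=Ce^{-tA}X$ for $t<0$, where $CX=-I(AX)$. Differentiating Eq.~(\ref{tail}) at $s=0$ gives $\|CX\|=\|DX\|$. Therefore, whatever the protocol,
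\begin{equation}\label{phi}
\phi(t)=0\quad(t>\Delta t),\qquad \phi(t)=Ce^{-tA}B_{\rm d}\quad(t<0).
\end{equation}

Equation~(\ref{density}) follows at once. The times $t<0$ contribute $CR(W)B_{\rm d}$ to the integral in Eq.~(\ref{q}), and by Eq.~(\ref{RR}) this vector has norm at most $\sqrt{t_c}\,\|B_{\rm d}\|$. The interval $[0,\Delta t]$ contributes a vector of norm at most $[\Delta t\,(p-\|B_{\rm d}\|^2)]^{1/2}$. By the Cauchy--Schwarz inequality, the sum of these two bounds is at most $[p(\Delta t+t_c)]^{1/2}$.

To prove Eq.~(\ref{main}), I may assume that its left side is finite. Then $\chi(t)=e^{imt}\phi(t)$ has a square-integrable derivative, and $p\int(W-m)^2q\,dW=\int\|\dot\chi\|^2dt$. In particular $\chi$ is continuous, with $\chi(0)=CB_{\rm d}$ and $\chi(\Delta t)=0$. Fix $0<k<\pi/\Delta t$. Equations~(\ref{tail}) and (\ref{phi}) give
\begin{equation}\label{past}
\int_{-\infty}^0\big(\|\dot\chi\|^2-k^2\|\chi\|^2\big)dt=\|F(m)B_{\rm d}\|^2-k^2\|B_{\rm d}\|^2 .
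\end{equation}
On $[0,\Delta t]$ write $\chi=\eta\,\chi(0)+\zeta$, where $\eta(t)=\sin k(\Delta t-t)/\sin k\Delta t$, so that $\zeta$ vanishes at both ends. Since $\ddot\eta=-k^2\eta$, the cross terms below vanish after an integration by parts. Wirtinger's inequality gives $\int\|\dot\zeta\|^2\ge k^2\int\|\zeta\|^2$. Hence
\begin{equation}\label{window}
\int_0^{\Delta t}\big(\|\dot\chi\|^2-k^2\|\chi\|^2\big)dt\ge-\dot\eta(0)\|\chi(0)\|^2=k\cot(k\Delta t)\,\|DB_{\rm d}\|^2,
\end{equation}
with equality if $\zeta=0$. Adding Eqs.~(\ref{past}) and (\ref{window}) yields
\begin{equation}\label{sum}
p\Big[\int(W-m)^2q\,dW-k^2\Big]\ge\langle B_{\rm d},M(k,m)B_{\rm d}\rangle .
\end{equation}
The right side is nonnegative for all $k<\kappa(m)$, which proves Eq.~(\ref{main}).

Taking $m$ to be the mean of $q$ gives $\sigma_c\ge\kappa(m)$, so Eqs.~(\ref{tc}) and (\ref{gap}) need only be shown for $k=\kappa(m)$ in place of $\sigma_c$. The case $\Kd=0$ is immediate. Otherwise, choose a unit vector $X\in\Kd$ with $M(k,m)X=0$. With $N=F(m)+k\cot k\Delta t$ one has $M=N^*N-k^2/\sin^2k\Delta t$. Thus
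\begin{equation}
\frac{k}{\sin k\Delta t}=\|NX\|\ge{\rm Re}\langle X,NX\rangle\ge\lambda+k\cot k\Delta t .
\end{equation}
This says $k\tan(k\Delta t/2)\ge\lambda$, which is Eq.~(\ref{gap}).

For Eq.~(\ref{tc}) I introduce the scattering matrix $S(\omega)=1-DR(\omega)D$. It is unitary by Eq.~(\ref{RR}). The same equation and $R'=-iR^2$ give
\begin{equation}\label{WS}
S'=-iSQ,\qquad Q=DR^*RD,\qquad 0\le Q\le\|RD^2R^*\|\le t_c .
\end{equation}
The matrix $Q$ is the Wigner--Smith delay~\cite{Smith}. The next step is close in spirit to the relation between minimal variance and eigenvalue spacing found by Martin and Kempf~\cite{Martin}.

Let the subscripts $\pm$ denote evaluation at $\omega=m\pm k$. Since $F_\mp^*F_\pm=F(m)^*F(m)-k^2\pm ikD^2$,
\begin{equation}
2i\sin(k\Delta t)\,M=e^{ik\Delta t}F_-^*F_+-e^{-ik\Delta t}F_+^*F_- .
\end{equation}
Put $Y=F_+F_-X\ne0$. Using $F^*R=D^2R-1$, the equation $MX=0$ becomes
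\begin{equation}\label{Y}
(1-D^2R_+)Y=e^{2ik\Delta t}(1-D^2R_-)Y .
\end{equation}
Because $e^{2ik\Delta t}\neq1$, this forces $Y=Dv$ for some nonzero $v$ in the range of $D$. Now $(1-D^2R)D=DS$, the matrix $S$ preserves the range of $D$, and $D$ is injective on that range. Equation~(\ref{Y}) therefore gives $S_+v=e^{2ik\Delta t}S_-v$.

Consider the curve $y(\omega)=e^{i\omega t_c/2}S(\omega)v/\|v\|$ on the unit sphere, for $m-k\le\omega\le m+k$. By Eq.~(\ref{WS}) its speed is at most $\|Q-t_c/2\|\le t_c/2$, so its length is at most $kt_c$. Its end points differ by the phase $\theta=2k\Delta t+kt_c$, and their distance along the sphere is the distance from $\theta$ to $2\pi\mathbb Z$. Hence some integer $n$ satisfies $|\theta-2\pi n|\le kt_c$, that is,
\begin{equation}
0<2k\Delta t\le2\pi n\le2k(\Delta t+t_c).
\end{equation}
Thus $n\ge1$ and $k(\Delta t+t_c)\ge\pi$. This completes the proof.

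I next show that Eq.~(\ref{gap}) is attained for all $\lambda>0$, $\Delta t>0$ and $0<p\le1$. Take three levels with $H_{\rm i}=H_{\rm f}=-\omega_0|3\rangle\langle3|$, a constant $L=\sqrt{2\lambda}\,|3\rangle\langle2|$, and $\rho=|1\rangle\langle1|$. The map $X\mapsto X|1\rangle$ identifies $\mathcal K$ with $\mathfrak h$ and $\Kd$ with the span of $|2\rangle$, on which $A=-\lambda$. So the damping rate is $\lambda$ and $t_c=2/\lambda$.

Under the drive $i\Omega(t)(|2\rangle\langle1|-|1\rangle\langle2|)$, the no-jump amplitudes obey $\dot c_1=-\Omega c_2$ and $\dot c_2=\Omega c_1-\lambda c_2$. At most one quantum is emitted, with the real amplitude $\xi=\sqrt{2\lambda}\,c_2$. Equation~(\ref{G}) gives
\begin{equation}
G(u)=1-p+\int\xi(t)\xi(t-u)\,dt,\qquad p=\int\xi^2dt,
\end{equation}
so $\langle W\rangle=0$ and $\sigma_W^2=p\,\sigma_c^2=\int\dot\xi^2dt$. Let $k\in(0,\pi/\Delta t)$ solve $k\tan(k\Delta t/2)=\lambda$, and choose
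\begin{equation}\label{xi}
\xi(t)=\alpha\sin kt\quad(0\le t\le\Delta t),\qquad \xi(t)=\xi(\Delta t)\,e^{-\lambda(t-\Delta t)}\quad(t>\Delta t),
\end{equation}
with $\alpha$ fixed by $p$. Then
\begin{equation}
\int(\dot\xi^2-k^2\xi^2)\,dt=\xi(\Delta t)^2\Big(k\cot k\Delta t+\frac{\lambda^2-k^2}{2\lambda}\Big)=0 .
\end{equation}
Hence $\sigma_c=k$, which is equality in Eq.~(\ref{gap}).

The pulse that produces this shape is found by inversion, as for shaped single photons~\cite{Vasilev}. It is $\Omega=(\dot c_2+\lambda c_2)/c_1$, where $c_1^2=1-c_2^2-\int_0^t\xi^2dt'$. On $(0,\Delta t]$ one has $k\cot kt+\lambda\ge k/\sin k\Delta t>0$, so $c_1^2$ decreases strictly from $1$ to $1-p$. The pulse is therefore bounded for $p<1$. For $p=1$ it has an integrable inverse-square-root singularity at $t=\Delta t$.

Take $p=1$ in this example. As $\lambda\Delta t\to0$, one finds $\sigma_W\Delta t\simeq\hbar\sqrt{2\lambda\Delta t}$. So Eq.~(\ref{liu}) fails at weak coupling even when the work distribution has no atoms. By Eq.~(\ref{gap}) it does hold for $\sigma_c$ once $\lambda\Delta t\ge\tan\frac12\approx0.55$, and the example shows that this threshold is exact. As $\lambda\Delta t\to\infty$,
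\begin{equation}
k(\Delta t+t_c)=\pi+2\big[k/\lambda-\arctan(k/\lambda)\big]=\pi+O\big((\lambda\Delta t)^{-3}\big),
\end{equation}
while $kt_c\simeq2\pi/\lambda\Delta t$. Thus the constant $\pi$ in Eq.~(\ref{tc}) cannot be raised, and the coefficient of $t_c$ cannot be lowered.

The matrix bound~(\ref{main}) can also be sharp for a prescribed system. Consider a cyclic process with $\Kd\ne0$ and constant $L_a$, and let $H(t)=H_{\rm i}+\epsilon h(t)$ with $h$ of bounded variation. The Dyson series reads $\psi=\sum_n\epsilon^n\psi_n$, with $\psi_0=j_01$ and $\psi_1=-i\int j_th(t)\,dt$. Delaying $\psi_n$ amounts to delaying $h$, so for $n\ge1$
\begin{equation}
\|\psi_n\|\le\frac{\|h\|_1^n}{n!},\qquad
\|T_u\psi_n-\psi_n\|\le|u|\,{\rm TV}(h)\,\frac{(2\|h\|_1)^{n-1}}{(n-1)!},
\end{equation}
where $\|h\|_1$ is the time integral of the operator norm and TV is the total variation. The series therefore converges also after $\hat W$ is applied.

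Now take $k=\kappa(m)$ and a null vector $X$ of $M(k,m)$, and put $b(t)=e^{-imt}\eta(t)X$. Suppose that a Hermitian $h(t)$ equals $-i(\dot b+Ab)$ in $\mathcal K$. Then $\psi_1$ is represented, for $t\le\Delta t$, by
\begin{equation}
\phi_1(t)=-\int_{\max(t,0)}^{\Delta t}\partial_r\big[Ce^{(r-t)A}b(r)\big]dr .
\end{equation}
This equals $Cb(t)$ on $[0,\Delta t]$ and $Ce^{-tA}X$ for $t<0$, which is the equality case of Eq.~(\ref{sum}). Since $\psi_c=\epsilon\psi_1+O(\epsilon^2)$, and likewise for $\hat W\psi_c$, the left side of Eq.~(\ref{main}) tends to $\kappa(m)^2$ as $\epsilon\to0$. A suitable Hermitian $h$ exists in the following two situations.
\begin{itemize}
\item The state is pure, $\rho=|g\rangle\langle g|$. The vector $|w\rangle=-i(\dot b+Ab)|g\rangle$ is orthogonal to $|g\rangle$, and $h=|w\rangle\langle g|+|g\rangle\langle w|$ works for every $m$. For each such system, the infimum of $\sigma_c$ over all cyclic protocols is therefore exactly $\inf_m\kappa(m)$.
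\item There is a nonzero Hermitian $Z\in\Kd$ with $AZ=-\lambda Z$. Then $m=0$, $X=iZ$ and $h=(\dot\eta-\lambda\eta)Z$ saturate Eq.~(\ref{gap}) as $\epsilon\to0$. A thermal two-level system with enough dephasing that $T_2\le T_1$ is an example, with $Z=\sigma_z-\tr(\rho\sigma_z)$. So Eq.~(\ref{gap}) is sharp at every temperature.
\end{itemize}

Three remarks conclude this note. First, the relations are exact within the Markov model, which presumes that the bath spectrum is flat on the scale of the driving and damping rates. Their form does not depend on the dimension, so any finite strongly coupled part of the environment may be included in the system. Baths with long memory, such as the critical ones of Ref.~\cite{Xia}, are not covered. Second, like every statement about TEM work, the result says nothing about energy coherence that the first measurement would destroy; here the initial state is stationary. Finally, for a mixed stationary state the requirement that $h$ be Hermitian may keep a particular system away from equality in Eq.~(\ref{main}). I have not determined the optimal protocol in that case, apart from the situation treated above.

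\end{document}
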